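\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}}

\title{The size of reconfiguration kernels\\ on nowhere dense graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Siebertz proved that the reconfiguration of distance-$r$ independent sets and of
distance-$r$ dominating sets of size $k$ has polynomial kernels on every nowhere
dense class. We study the degree of these polynomials. For every $r$, both
problems have kernels with $O(k)$ vertices on every class that excludes a
topological minor, and with $O(k^{1+\eps})$ vertices on every uniformly almost
wide class. The given solutions need not be optimal. The case of independent sets
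with $r=1$ proves a conjecture of Bousquet, De Meyer and Pierron. For arbitrary
nowhere dense classes we bound the degree explicitly in terms of an excluded
shallow biclique. We then show that, unless
$\mathsf{NP}\subseteq\mathsf{coNP/poly}$, no degree works for all classes of
bounded expansion. For $r=1$ our bounds match: over nowhere dense classes with no
$K_{d+1,m}$ subgraph for some $m$, the optimal degree is $\lfloor d/2\rfloor+1$
for independent sets and $d+1$ for dominating sets. For distance-$r$ dominating
sets it is $\Theta_r(d^r)$.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem
can be turned into another by small steps, passing only through solutions.
In this paper a solution is a distance-$r$ independent set or a distance-$r$
dominating set, viewed as a placement of $k$ tokens, and a step moves one token to
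an arbitrary vertex. We call the two problems $r$-ISR and $r$-DSR and parameterize
them by $k$. For $r=1$ they are $\mathsf{W}[1]$-hard on general graphs and
fixed-parameter tractable on nowhere dense classes~\cite{LMPRS}; see the
survey~\cite{survey}.

Siebertz~\cite{S} gave polynomial kernels for both problems, for every $r$ and
every nowhere dense class. Their degree comes from uniform quasi-wideness. With
the bounds of~\cite{PST} it is of order $(4t+1)^{4rt}$, where $K_t$ is excluded as
a depth-$9r$ minor. For $r$-DSR he also obtained $O(k^{1+\eps})$ vertices under
the hypothesis that the two given sets are minimum. The underlying decision
problems have almost linear kernels on all nowhere dense classes and linear
kernels on classes of bounded expansion~\cite{Drange,Eickmeyer,PS}. It is
natural to expect the same for reconfiguration, with no extra hypothesis.

The later improvements that we know of concern $1$-ISR. A quadratic kernel on
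surfaces~\cite{CMP} was followed by a linear kernel on $K_{3,t}$-minor-free
graphs, due to Bousquet and Cranston~\cite{BC}, who mention a linear kernel for
$1$-DSR as open. Very recently Bousquet, De Meyer and Pierron~\cite{BDP} gave a
linear kernel for bounded treewidth and a kernel of size $O(k^{3t})$ for
$K_{t,t}$-free graphs. They conjecture a linear kernel on all proper minor-closed
classes (their Conjecture~1.5). They also ask whether $K_{t,t}$-free graphs allow
a degree independent of $t$ (their Question~1.6).

\subsection{Our results}

We show that the expected statement holds on a large part of the nowhere dense
classes and fails in general.

For every $r$, both problems have kernels with $O(k^{1+\eps})$ vertices on every
uniformly almost wide class. If the class also has bounded expansion, in
particular if it excludes a topological minor, then $O(k)$ vertices suffice
(Theorems~\ref{thm:isr} and~\ref{thm:dsr}). This proves the conjecture
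of~\cite{BDP}, and gives a linear kernel for $1$-DSR on planar graphs.

For an arbitrary nowhere dense class $\C$, the same theorems give kernels with
$O(k^{e+\eps})$ vertices, where $e$ depends only on $r$ and on the \emph{hub
number} $d=d_r(\C)$. This number is defined in Section~\ref{sec:prelim}. It is
smaller than the number $t$ above, and $d_1(\C)$ is the largest $d$ such that
every $K_{d,m}$ is a subgraph of a member of $\C$. Conversely, unless
$\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there are classes of bounded expansion
with hub number at most $d$ on which no kernel has $O(k^{e'-\eps})$ bits
(Theorems~\ref{thm:isr-lb} and~\ref{thm:dsr-lb}). The values are as follows, with
$d\ge1$ in the first two rows, and $d\ge 3$ and $d'=\lfloor (d-1)/2\rfloor$ in the
last two.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cc}
 & upper bound $e$ & lower bound $e'$\\\hline
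$1$-ISR & $\lfloor d/2\rfloor+1$ & $\lfloor d/2\rfloor+1$\\
$1$-DSR & $d+1$ & $d+1$\\
$r$-ISR, $r\ge2$ & $\binom{\lceil r/2\rceil+d}{d}$ & $d'+1$\\
$r$-DSR, $r\ge2$ & $\binom{r+d}{r}$ & $\binom{r+d'}{r}$
\end{tabular}
\end{center}
So the minimality hypothesis in~\cite{S} cannot be dropped on nowhere dense
classes, and the answer to Question~1.6 of~\cite{BDP} is no, under the same
complexity assumption.

For $r=1$ our kernels are induced subgraphs of the input. For $r\ge2$ deleting a
vertex may increase distances, and we output an induced subgraph with pendant
paths attached. This keeps us inside classes such as planar graphs or
$K_h$-minor-free graphs ($h\geq 3$); in general the output is a bi-kernel.
As in~\cite{S}, the kernels for $r$-DSR preserve the length of a shortest
reconfiguration sequence.

We use the irrelevant vertex method of~\cite{LMPRS,S}, and combine closures with
quasi-wideness as in~\cite{Drange,Eickmeyer,PS}. The idea that a constant amount
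of free space lets all tokens escape into a large independent set is due
to~\cite{BC,BDP} for $r=1$. The new step for almost wide classes is to find a
sunflower with \emph{constantly} many petals, together with a radius beyond which
growing the petals reveals nothing new. Our general upper bound extends to
distance $r$ the common-neighborhood arguments of~\cite{PRS,BMP}. The lower bounds
use the framework of Dell and van Melkebeek~\cite{DvM}. They move a block of
tokens through a chain of instances while a small controller keeps the rest of the
chain locked, and they nest this construction.

\section{Preliminaries}\label{sec:prelim}

\textbf{Graphs.}
A set is \emph{$r$-independent} if its vertices have pairwise distance more than
$r$. A set $D$ \emph{dominates} $u$ if $\dist(u,D)\le r$. The ball of radius $R$
around $u$ is $N_R(u)$. We fix $r\ge1$, $\eps>0$ and a class $\C$. Hidden
constants and the degrees of running times may depend on these, and ``compute''
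means compute in polynomial time.

\topic{Sparse classes}
A depth-$R$ minor is a minor whose branch sets have radius at most $R$. A class is
\emph{nowhere dense} if for each $R$ it excludes some clique as a depth-$R$ minor.
It has \emph{bounded expansion} if for each $R$ its depth-$R$ minors have bounded
average degree. Equivalently~\cite{Zhu}, for each $R$ its graphs have vertex
orders in which every vertex \emph{weakly reaches} boundedly many vertices $x$,
that is, reaches $x$ by a path of length at most $R$ whose least vertex is $x$.
Classes excluding a topological minor have bounded expansion. Bounded expansion
survives taking subgraphs, subdividing edges, attaching pendant paths, adding an
apex, and replacing each vertex by two adjacent twins~\cite{NO}.

In all upper bounds $\C$ is nowhere dense, $G\in\C$, and \emph{$\eps=0$ is allowed
if $\C$ has bounded expansion}. When we compose a bounded number of estimates
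$O(x^{1+\eps})$, we tacitly use each with a smaller $\eps$.

\begin{lemma}[\cite{PST}]\label{lem:uqw}
For each $R$ there are a constant $t_R$ and a polynomial $f_R$ such that, given
$A\subseteq V(G)$ with $|A|\ge f_R(m)$, we can compute a set $S$ with $|S|\le t_R$
and $m$ vertices of $A\setminus S$ that are $R$-independent in $G-S$.
\end{lemma}

A class is \emph{uniformly almost wide}~\cite{ADK,NO} if such sets exist with $t_R$
independent of $R$, for some functions $f_R$. Such a class is nowhere dense.

The \emph{$R$-projection} of $u\notin X$ on $X$ is the set of vertices of $X$ that
$u$ reaches by a path of length at most $R$ with no inner vertex in $X$.

\begin{lemma}[\cite{Eickmeyer}; for bounded expansion \cite{Drange,RSS}]\label{lem:tools}
Fix $R$ and let $\emptyset\ne X\subseteq V(G)$.
\begin{enumerate}
\item[(a)] There are $O(|X|^{1+\eps})$ distinct sets $N_R(u)\cap X$ and
$O(|X|^{1+\eps})$ distinct $R$-projections on $X$.
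\item[(b)] We can compute $Y\supseteq X$ of size $O(|X|^{1+\eps})$ such that all
$R$-projections on $Y$ have size $O(|X|^{\eps})$.
\item[(c)] We can compute $W\supseteq X$ of size $O(|X|^{1+\eps})$ such that
$G[W]$ preserves all distances of at most $R$ between vertices of $X$.
\end{enumerate}
\end{lemma}

\topic{Hub numbers}
An \emph{$R$-biclique} consists of some vertices, called \emph{hubs}, and some
pairwise disjoint connected subgraphs of radius at most $R-1$, called
\emph{petals}. No petal contains a hub, and every petal contains a neighbor of
every hub. The \emph{hub number} $d_R(\C)$ is the largest $d\ge0$ such that
graphs in $\C$ contain $R$-bicliques with $d$ hubs and arbitrarily many petals
(it is $0$ if there is no such $d$). It is nondecreasing in $R$.

If $K_t$ is excluded as a depth-$R$ minor, then $d_R(\C)<t$: merge each hub with a
petal of its own. If $\C$ is uniformly almost wide with $t_R=s$, then
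$d_R(\C)\le s$ for all $R$. Indeed, deleting $s$ vertices from an $R$-biclique with
$s+1$ hubs leaves the centers of all but $s$ petals pairwise within distance $2R$.
If $K_h$ is excluded as a topological minor, then $d_R(\C)<h$ for all $R$: join
each pair of hubs through a petal of its own. Lemma~\ref{lem:sunflower} below
then shows that $\C$ is uniformly almost wide.

\topic{Profiles}
Let $S\subseteq V(G)$. The \emph{profile} of $u$ is the map
$y\mapsto\min(\dist_G(u,y),r+1)$ on $S$. There are at most $(r+2)^{|S|}$ profiles.
Vertices $u,x$ are \emph{$S$-close} if $\dist_G(u,y)+\dist_G(y,x)\le r$ for some
$y\in S$. This depends only on their profiles. We have $\dist_G(u,x)\le r$ if and
only if $u,x$ are $S$-close or are within distance $r$ in $G-S$. We write $B_i(w)$
for the ball of radius $ir$ around $w$ in $G-S$.

\topic{Reconfiguration}
An instance $(G,k,I_s,I_t)$ of $r$-ISR consists of two $r$-independent sets of size
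$k\ge 1$. It is \emph{positive} if $I_t$ is reachable from $I_s$ through such sets by
\emph{jumps}, each of which replaces one vertex by another. Instances
$(G,k,D_s,D_t)$ of $r$-DSR are defined in the same way with dominating sets.

A \emph{walk} is a sequence of feasible sets in which each step adds or removes
one vertex. Its sets must have size at least $k-1$ in the case of independence,
and at most $k+1$ in the case of domination. The next lemma is standard
(see~\cite{KMM}). It also shows that our problems are the token addition and
removal problems of~\cite{S}. It remains valid if tokens are confined to a subset
of the vertices, or if only a subset has to be dominated.

\begin{lemma}\label{lem:walk}
A shortest walk between two feasible $k$-sets has twice as many steps as a shortest
jump sequence. In particular, one exists if and only if the other does.
\end{lemma}
\begin{proof}
Consider domination; independence is symmetric. A jump gives two steps of a walk.
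Conversely, take a shortest walk with the largest sum of sizes, and let $D$ be a
smallest set in it. If $|D|<k$, then its neighbors are $D+u$ and $D+v$ with
$u\ne v$, and we could replace $D$ by $D+u+v$. So the sizes alternate between $k$
and $k+1$.
\end{proof}

\topic{Compression}
A \emph{compression} is a polynomial-time reduction to an arbitrary fixed
language. A \emph{base instance} is an instance of $1$-ISR whose graph has maximum
degree at most $\Delta$ and is partitioned into $k$ cliques. For a suitable
constant $\Delta$, deciding base instances is
$\mathsf{PSPACE}$-complete~\cite[Section~4]{W}.

\begin{lemma}\label{lem:comp}
Let $e\geq 1$ be an integer. Suppose that from $q^e$ base instances with $n$ tokens each, where
$q\ge2$, we can compute an instance of a problem $Q$ with parameter $k=O(qn)$ that is
positive if and only if all of them are. Then $Q$ has no compression into
$O(k^{e-\eps})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
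\end{lemma}
\begin{proof}
The complementary witness lemma~\cite{DvM} puts a language in
$\mathsf{coNP/poly}$ if, for some polynomial $t$, the OR of $t(n)$ instances of
size at most $n$ can be compressed into $O(t(n)\log t(n))$ bits. Pad base instances
with isolated tokens and take $q=n^{\lceil e/\eps\rceil}$. Then
$k^{e-\eps}=O(q^e)$, so this applies to the complement of the base problem, which is
$\mathsf{NP}$-hard.
\end{proof}

\topic{Sunflowers}
We end this section with three lemmas that serve both problems.

\begin{lemma}\label{lem:sunflower}
Fix $R$ and $m$. There is $c$ such that, given $X\ne\emptyset$ and $A$ with
$|A|\ge c|X|^{1+\eps}$, we can compute $S$ with $|S|\le d_R(\C)$ and a set
$L\subseteq A\setminus S$ of $m$ vertices with a common profile, whose balls of
radius $R$ in $G-S$ are pairwise disjoint and avoid $X$.
\end{lemma}
\begin{proof}
Take $Y\supseteq X$ from Lemma~\ref{lem:tools}(b), and let $\mu=O(|X|^\eps)$ bound
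the size of the $R$-projections on $Y$. Let $m'$ be a large constant. By
Lemma~\ref{lem:tools}(a), some $f_{2R}(\mu+m')$ vertices of $A\setminus Y$ have the
same projection $P$. Lemma~\ref{lem:uqw} gives a set $S_0$ of bounded size and
$\mu+m'$ of these vertices whose balls of radius $R$ in $G-S_0$ are disjoint. A
ball that meets $Y$ meets $P$, so at least $m'$ of the balls avoid $Y$.

For the center $w$ of such a ball, let $S_w$ consist of the vertices of $S_0$ with a
neighbor in the ball of radius $R-1$ around $w$ in $G-S_0$. By the pigeonhole
principle, many centers have the same set $S_w=S$ and the same profile on it.
Their balls of radius $R$ are the same in $G-S$ as in $G-S_0$. The balls of radius
$R-1$ are the petals of an $R$-biclique with hubs $S$. So $|S|\le d_R(\C)$ if $m'$
is large enough.
\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that $d_R(\C)\le s$ for all $R$, and fix $m$. There is $c$ such that, given
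$X\neq\emptyset$ and $A$ with $|A|\ge c|X|^{1+\eps}$, we can compute $S$ with
$|S|\le s$, a set $L\subseteq A\setminus S$ of $m$ vertices with a common profile,
an integer $i\ge0$ and a set $\Pi$ of profiles with the following properties.
\begin{enumerate}
\item[(i)] The balls $B_{i+2}(w)$, $w\in L$, are pairwise disjoint and avoid $X$.
\item[(ii)] For each $w\in L$, both $A\cap B_i(w)$ and $A\cap B_{i+2}(w)$ realize
exactly the profiles in $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=(r+2)^s$ and apply Lemma~\ref{lem:sunflower} with $R=2pr$ and a large
constant in place of $m$. Let $\Pi_j(w)$ be the set of profiles realized in
$A\cap B_j(w)$. Keep $m$ vertices $w$ with the same sequence
$\Pi_0\subseteq\Pi_2\subseteq\dots\subseteq\Pi_{2p}$. These $p+1$ sets are nonempty
and have size at most $p$, so two consecutive ones are equal.
\end{proof}

It matters here that $s$ does not depend on $R$, since $R$ is chosen in terms of
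$s$. For general classes we use the following lemma instead.

\begin{lemma}\label{lem:spread}
Let $d=d_r(\C)$, $1\le\rho\le r$ and $e=\binom{\rho+d}{d}$. There is $c$ such that,
given $M\ge1$ and a $2(r-\rho)$-independent set $A$ with $|A|\ge cM^e$, we can
compute $S$ and a nonempty set $L\subseteq A\setminus S$ with a common profile, such
that every $x\notin S$ is within distance $r$ in $G-S$ of at most $|L|/M$ vertices
of $L$.
\end{lemma}
\begin{proof}
Choose $m\geq 1$ so that no graph in $\C$ has an $r$-biclique with $d+1$ hubs and $m$
petals. Put $\theta=m(d+1)r^2$ and $M_i=(r+1)(r+2)^eM\theta^{r-i}$ for
$0\le i\le r$. Choose $c$ so that $|A|\ge M_0^e$.

Start with $L=A$ and $S=\emptyset$. Some vertices of $S$ will be \emph{active}, each
with a \emph{radius}. In each round, look for the least $i\le r$ such that some
$x\notin S$ is at distance exactly $i$ in $G-S$ from more than $|L|/M_i$ vertices of
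$L$. Stop if there is none. Otherwise replace $L$ by the set $L'$ of these
vertices and add $x$ to $S$. Deactivate all vertices of radius greater than $i$, and
make $x$ active with radius $i$.

At the start of each of the first $e$ rounds we have $|L|\ge M_0$. Hence
$|L'|\ge2$, which forces $i>r-\rho$. We maintain that each $w\in L$ is joined to each
active vertex of radius $j$ by a path of length $j$ whose other vertices avoid
$S$. This survives a round: if $j\le i$, those other vertices are at distance less
than $i$ from $w$ in $G-S$, so none of them is $x$.

We claim that at most $d$ vertices are active. Suppose that a round ends with $d+1$
active vertices. For $w\in L'$ let $T_w$ be the union of its $d+1$ paths, without
their active ends. It has radius at most $i-1$ and at most $(d+1)r$ vertices. By the
minimality of $i$, each vertex lies in $T_w$ for at most
$\sum_{j<i}|L|/M_j<r|L'|/\theta$ vertices $w$. So each $T_w$ meets at most $|L'|/m$
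of these subgraphs, and we can greedily pick $m$ disjoint ones. They form an
excluded $r$-biclique, which proves the claim.

Count the active vertices of each radius $r-\rho+1,\dots,r$. This gives a vector of
$\rho$ nonnegative integers with sum at most $d$, and each round increases it
lexicographically. There are $e$ such vectors, so the process stops after at most
$e-1$ rounds. At that point each $x\notin S$ is within distance $r$ in $G-S$ of at
most $|L|/((r+2)^eM)$ vertices of $L$. Restrict $L$ to its most frequent profile.
\end{proof}

\section{Distance-$r$ independent set reconfiguration}

\subsection{Kernels}

Fix an instance $(G,k,I_s,I_t)$. We leave $G$ unchanged and shrink a set
$A\supseteq I_s\cup I_t$ of vertices on which tokens are allowed. Initially
$A=V(G)$. Fix $s\ge\max(1,d_{2r}(\C))$, with $s\ge d_R(\C)$ for all $R$ if $\C$ is
uniformly almost wide. Put $p=(r+2)^s$.

\topic{Irrelevant vertices}
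A vertex $v\in A\setminus(I_s\cup I_t)$ is \emph{irrelevant} if reachability of $I_t$
from $I_s$ within $A$ implies reachability within $A-v$. Given $S$, a vertex
$w\notin S$ is \emph{clear of} a set $Q$ if $B_1(w)\cap Q=\emptyset$. The first lemma
is the substitution argument of~\cite{LMPRS,S}.

\begin{lemma}\label{lem:subst}
Let $L\subseteq A\setminus S$ have a common profile and let $v\in L$. Let
$I_0,\dots,I_\ell$ be a jump sequence within $A$ with $v\notin I_0$, such that for
each $j<\ell$ some $w_j\in L$ is clear of $I_j\cup I_{j+1}$. Then within $A-v$ we can
reach from $I_0$ either $I_\ell$, or, if $v\in I_\ell$, a set $I_\ell-v+w$ with
$w\in L\setminus I_\ell$.
\end{lemma}
\begin{proof}
If $v\in I_j\cup I_{j+1}$, then $w_j\neq v$, and we replace $v$ by $w_j$ in the two
sets of this jump. They stay $r$-independent, since a token within distance $r$ of
$w_j$ is $S$-close to $w_j$ and hence to $v$. The two versions of $I_j$ that arise
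from consecutive jumps are equal or differ by one jump.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $|S|\le s$ and let $Q$ be $r$-independent. Let $F$ be an $r$-independent set of
$s+1$ vertices that have a common profile and are clear of $Q$. Then at most $s$
vertices of $Q$ are within distance $r$ of $F$.
\end{lemma}
\begin{proof}
Such a vertex $x$ is $S$-close to all of $F$ through some $y\in S$. The vertices of
$F$ are equally far from $y$ and more than $r$ apart, so their distance to $y$
exceeds $r/2$. Hence $\dist(x,y)<r/2$, and each $y$ serves at most one $x\in Q$.
\end{proof}

\begin{lemma}\label{lem:large}
There is $c$ such that, given $K\ge k$ and $A$ with $|A|\ge cK^{1+\eps}$, we can
compute an irrelevant vertex or an $r$-independent set $J\subseteq A$ of size $K$.
\end{lemma}
\begin{proof}
Start with $J=I_s$. As long as possible, enlarge $J$ by one within $A$, keeping it
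$r$-independent and discarding at most $s$ of its vertices. Suppose that this stops
with $|J|<K$. Apply Lemma~\ref{lem:sunflower} with $R=2r$, $m=sp+2$ and
$X=I_s\cup I_t\cup J$. Let $U=\bigcup_{w\in L}B_1(w)$.

No $r$-independent subset of $A$ has more than $sp$ vertices in $U$. Otherwise $s+1$
of them would have a common profile. They are clear of $J$ because the balls
$B_2(w)$ avoid $J$, so Lemma~\ref{lem:exchange} would let us enlarge $J$. Thus the
union of two consecutive sets of a jump sequence misses some $B_1(w)$. By
Lemma~\ref{lem:subst}, any $v\in L$ is irrelevant.
\end{proof}

Next we show that a constant amount of free space suffices to move all tokens into a
large set $J$. For $r=1$ and bounded expansion this is essentially
\cite[Lemma~3.1]{BDP}.

\begin{lemma}\label{lem:park}
There is $K_0=O(k^{1+\eps})$, $K_0\geq k$, with the following property. Let $J$, $I$ and $Q$ be
$r$-independent sets of sizes $K_0$, $k$ and $k+s$, with $|I\setminus Q|\le1$. Then
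every $k$-subset of $J$ is reachable from $I$ within $I\cup Q\cup J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:walk} it suffices to find a walk. First walk from $I$ to $Q$.
While $|Q\cap J|<k$, apply Lemma~\ref{lem:sunflower} to $J$ with $X=Q$, $R=r$ and
$m=s+1$. This gives $L\subseteq J\setminus Q$. By Lemma~\ref{lem:exchange}, at most
$s$ vertices of $Q$ are within distance $r$ of $L$, and none of them is in $J$.
Remove these vertices from $Q$, or remove any one vertex of $Q\setminus J$ if there
are none. Then add equally many vertices of $L$. The size stays at least $k$ and
returns to $k+s$, and $|Q\cap J|$ has grown. Once $|Q\cap J|\ge k$, remove
$Q\setminus J$, add all of $J$, and pass to the desired subset.
\end{proof}

\begin{lemma}\label{lem:isr-aw}
If $\C$ is uniformly almost wide, there is $c$ such that we can compute an
irrelevant vertex whenever $|A|\ge ck^{1+\eps}$.
\end{lemma}
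\begin{proof}
By Lemma~\ref{lem:large} we may assume that we have an $r$-independent set
$J\subseteq A$ of size $K_0$. Apply Lemma~\ref{lem:stable} with
$X=I_s\cup I_t\cup J$ and $m=p+s+2$. Let $U=\bigcup_{w\in L}B_{i+1}(w)$ and $v\in L$.
Consider a jump sequence from $I_s$ to $I_t$ within $A$. If all its sets have at
most $p$ vertices in $U$, then Lemma~\ref{lem:subst} eliminates $v$.

Otherwise apply Lemma~\ref{lem:subst} to the part of the sequence that ends at the
first set with $p+1$ vertices in $U$. So within $A-v$ we can reach from $I_s$ a set
$I$ with $|I\cap U|=p+1$. Two vertices $x_1,x_2\in I\cap U$ have the same profile
$\pi$, and $\pi\in\Pi$ by (ii). There are $s$ vertices $w\in L-v$ such that
$B_{i+1}(w)$ misses $I$. For each of them, (ii) gives a vertex
$z_w\in A\cap B_i(w)$ with profile $\pi$. Let $Q$ consist of $I$ and these $s$
vertices.

The set $Q$ is $r$-independent. Indeed, $z_w$ is clear of $Q-z_w$, since
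$B_1(z_w)\subseteq B_{i+1}(w)$. If $z_w$ were $S$-close to some $x\in I$, then $x$
would be $S$-close to both $x_1$ and $x_2$, one of which differs from $x$. If $z_w$
were $S$-close to $z_{w'}$, then $x_1$ would be $S$-close to $x_2$. Both contradict
the $r$-independence of $I$.

By Lemma~\ref{lem:park}, every $k$-subset of $J$ is reachable from $I_s$ within
$A-v$. The reversed sequence gives the same for $I_t$. So $v$ is irrelevant.
\end{proof}

For $r=1$ we can halve the general exponent. The reason is that a single blocking
token can always be lifted.

\begin{lemma}\label{lem:pairs}
Let $r=1$ and $e=\lfloor d_1(\C)/2\rfloor+1$. Given an independent set $J\subseteq A$
of size $K_0$, we can compute a set $W_2$ of size $O(k^{e+\eps})$, with
$I_s\cup I_t\subseteq W_2\subseteq A$, such that $I_t$ is reachable from $I_s$ within
$W_2$ if it is reachable within $A$.
\end{lemma}
\begin{proof}
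Choose a constant $m$ so that $K_{d_1(\C)+1,m}$ is not a subgraph of $G$ and, by
Ramsey's theorem, any $m$ vertices include $s+1$ independent ones. Call an independent
$k$-set $I$ \emph{loose in} $Y$ if $m$ vertices of $Y\setminus I$ have the same
neighborhood in $I$, and it has size at most one. Then by Lemma~\ref{lem:park} every
$k$-subset of $J$ is reachable from $I$ within $I\cup Y\cup J$. Let
$\nu=O(k^{1+\eps})$, $\nu\ge k$, bound the number of distinct neighborhoods in any
$k$-set.

Start with $W=A$ and repeat the following while $|W|\ge m(2\nu)^e$. Put $L=W$ and
$S=\emptyset$. As long as two distinct vertices outside $S$ have at least $|L|/(2\nu)$
common neighbors in $L$, add both to $S$ and replace $L$ by these neighbors. This
cannot happen $e$ times, as $2e>d_1(\C)$. So it ends with $|L|\ge2\nu m$. Remove
$L$ from $W$.

Every independent $k$-set $I$ that meets such a set $L$ is loose in $A$. Indeed, $I$
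avoids $S$. So each of the at most $\nu$ neighborhoods in $I$ of size at least two
belongs to fewer than $|L|/(2\nu)$ vertices of $L$. This leaves more than
$\nu m-k\ge\nu(m-1)$ vertices of $L\setminus I$ with at most one neighbor in $I$, and
$m$ of them have the same neighborhood.

Let $W_0=W\cup I_s\cup I_t\cup J$. For $j=0,1$, group $A\setminus W_j$ by
neighborhoods in $W_j$. Obtain $W_{j+1}$ by adding $m$ vertices of each group, or the
whole group if it is smaller. By Lemma~\ref{lem:tools}(a), $|W_2|=O(k^{e+\eps})$.

Suppose that a jump sequence from $I_s$ to $I_t$ within $A$ leaves $W_0$, first by a
jump to $v$. Jump instead to a vertex of $W_1\setminus W_0$ from the group of $v$.
The resulting set $I\subseteq W_1$ is independent and is not contained in $W$, so it
is loose in $A$. If one of the $m$ witnesses is not in $W_2$, then its group provides
$m$ witnesses in $W_2$. So $I$ is loose in $W_2$, and every $k$-subset of $J$ is
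reachable from $I_s$ within $W_2$. The same holds for $I_t$.
\end{proof}

\begin{theorem}\label{thm:isr}
Let $\C$ be nowhere dense and $d=d_r(\C)$. Then $r$-ISR on $\C$ has a kernel with
$O(k^{e+\eps})$ vertices, where we may take
\begin{enumerate}
\item[(a)] $e=1$ if $\C$ is uniformly almost wide,
\item[(b)] $e=\binom{\lceil r/2\rceil+d}{d}$ in general, and
\item[(c)] $e=\lfloor d/2\rfloor+1$ if $r=1$.
\end{enumerate}
If $\C$ has bounded expansion, this holds with $\eps=0$. The output graph is an
induced subgraph of the input, with pendant paths attached if $r\ge2$.
\end{theorem}
\begin{proof}
We first reduce $A$ to size $O(k^{e+\eps})$ by removing irrelevant vertices one at a
time. For (a) use Lemma~\ref{lem:isr-aw}. For (c) use Lemma~\ref{lem:large} until $A$
is small or Lemma~\ref{lem:pairs} applies.

For (b) use Lemma~\ref{lem:large} with $K=c(k+2)^e+2k$, where $c$ is an integer constant for
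Lemma~\ref{lem:spread} with $\rho=\lceil r/2\rceil$. If it returns a set $J$, apply
Lemma~\ref{lem:spread} to $J\setminus(I_s\cup I_t)$ with $M=k+2$. Every set of $k+1$
vertices then leaves some vertex of $L$ clear. By Lemma~\ref{lem:subst}, any $v\in L$
is irrelevant.

If $r=1$, output $G[A]$. Otherwise take $W\supseteq A$ from
Lemma~\ref{lem:tools}(c) with $R=r$. At each $u\in W\setminus A$, attach to $G[W]$ a
path $P_u$ of length $r$, and add its far end $g_u$ to both $I_s$ and $I_t$. The
vertices $g_u$ are at distance more than $r$ from $A$ and from each other. So a walk
within $A$ gives a walk in the new instance. Conversely, an $r$-independent set has at
most one vertex on each $P_u$, including $u$. So intersecting a walk of the new
instance with $A$ gives, after deleting repetitions, a walk in $G$ within $A$.
\end{proof}

\subsection{Lower bounds}\label{sec:isr-lb}

We begin with $r=1$. Call an instance \emph{rigid} if every set reachable from its
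start set is a maximal independent set. Base instances are rigid.

\topic{Relays}
Let $G_1,\dots,G_q$ be disjoint rigid instances with $\kappa$ tokens each. Assume
that the vertices of every start set and every target set are numbered
$1,\dots,\kappa$. Join the target set of $G_i$ to the start set of $G_{i+1}$ by the
matching that respects the numbers. This gives $N=2q-1$ \emph{stages}: $H_{2i-1}=G_i$,
and $H_{2i}$ is the $i$th matching, viewed as a rigid positive instance. If
$\sigma_j$ and $\tau_j$ are the start and target sets of $H_j$, then
\[\tau_j=\sigma_{j+1}=V(H_j)\cap V(H_{j+1}).\]
The stages containing a given vertex form an interval $[a,b]$ with $b-a\le2$.

Now add a \emph{controller}. It consists of the following pairs of adjacent vertices,
with one token on each pair.
\begin{itemize}
\item \emph{Switches} $y_j^0y_j^1$ for $1\le j<N$, with further edges
$y_j^0y_{j+1}^1$. These force the switches into a \emph{state} $j\in\{1,\dots,N\}$, in
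which the occupied vertices are $y_1^1,\dots,y_{j-1}^1,y_j^0,\dots,y_{N-1}^0$.
\item Two pairs $x\bar x$ for every interval $[a,b]\subseteq[1,N]$ with $b-a\le2$. We
call $x$ a \emph{lock}. It is \emph{closed} if $x$ is occupied and \emph{open} if
$\bar x$ is. Join $x$ by \emph{lock edges} to all vertices whose interval is $[a,b]$;
we say that $x$ \emph{governs} them. Join $\bar x$ to $y_{a-1}^0$ and $y_b^1$, where
these exist. Thus $x$ can be open only in the states of $[a,b]$.
\end{itemize}
The start set consists of $\sigma_1$ and the controller in state $1$, with exactly
those locks open whose interval contains $1$. The target set is defined likewise from
$\tau_N$ and state $N$. We call this instance the \emph{relay} of $G_1,\dots,G_q$. It has
$\kappa+O(q)$ tokens. The controller tokens receive new numbers, one per pair, in the
same way in all relays.

\begin{lemma}\label{lem:relay}
The relay is rigid. It is positive if and only if all $G_i$ are positive.
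\end{lemma}
\begin{proof}
Suppose that all $G_i$ are positive. In state $j$, with exactly the locks of intervals
containing $j$ open, move from $\sigma_j$ to $\tau_j$. If $j<N$, close the locks whose
interval ends at $j$, flip the $j$th switch, and open the locks whose interval starts
at $j+1$. This leads to the target.

Now let $j^*$ be the first negative stage, or $N$ if there is none. We claim that every
reachable set has one token on each controller pair, has some state $j\le j^*$, and
has its other tokens on a set $I$ reachable from $\sigma_j$ in $H_j$.

Consider a set of this form and an unoccupied vertex $u$. If $u$ is in the controller,
its partner is occupied. If $u\in V(H_j)$, it has a neighbor in $I$ by rigidity. Any
other $u$ is governed by two closed locks. So the set is maximal, and every jump
either flips a controller pair or is a jump in $H_j$.

It remains to consider a flip that changes the state to $j'=j\pm1$. Afterwards all
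stage vertices outside $H_{j'}$ have closed locks, so
$I\subseteq V(H_j)\cap V(H_{j'})$, and equality holds by size. If $j'=j+1$, then
$I=\tau_j=\sigma_{j'}$, so $H_j$ is positive and $j'\le j^*$. If $j'=j-1$, then
$I=\tau_{j'}$, which is reachable in $H_{j'}$ because $j'<j^*$. This proves the claim,
and with it rigidity. If the target is reachable, the claim shows that all stages are
positive.
\end{proof}

\topic{Nesting}
Fix $\lambda\ge0$ and take $q^{\lambda+1}$ base instances with $n$ tokens each. Form
disjoint unions of groups of $q$; these are again base instances. Then replace
consecutive groups of $q$ instances by their relays, and do so $\lambda$ times in
total. The result has $O(qn)$ tokens and is positive if and only if all inputs are.
Let $\C_\lambda$ be the class of the resulting graphs.

The outermost relay has \emph{level} $1$ and the innermost ones have level $\lambda$.
A controller vertex has the level of its relay, and base vertices have level
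$\lambda+1$. Let $\Lambda_\ell$ be the set of locks of level $\ell$.

\begin{lemma}\label{lem:sparse}
The class $\C_\lambda$ has bounded expansion, and $d_1(\C_\lambda)\le2\lambda$.
\end{lemma}
\begin{proof}
Every vertex is governed by at most $2\lambda$ locks, and the edges other than lock
edges form a graph of bounded degree. Given $2\lambda+1$ vertices, a common neighbor
$u$ is not governed by one of them. Then $u$ governs that vertex or is joined to it by
an edge that is not a lock edge. There are boundedly many such $u$, so
$d_1(\C_\lambda)\le2\lambda$.

Fix $\ell\le\lambda$. Number the inputs of all relays of level $\ell$ consecutively
by $1,\dots,q^\ell$. For a vertex $u$ of such an input let $\phi(u)$ be the number of
that input. In the relay with inputs $c+1,\dots,c+q$, put $\phi=c+\lceil j/2\rceil$ on
the $j$th switch and on the lock pairs whose interval starts at $j$. Now $\phi$ is defined
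on all vertices of level at least $\ell$, and takes each value on $O(1)$ vertices of
$\Lambda_\ell$.

Delete $\Lambda_1,\dots,\Lambda_{\ell-1}$. No remaining edge joins a level at least
$\ell$ to a smaller level. Edges within one relay of level $\ell$ change $\phi$ by at
most $1$. The matchings of outer relays respect the token numbers. On levels at
least $\ell$ they therefore join either consecutive inputs, changing $\phi$ by $1$, or
corresponding pairs of consecutive level-$\ell$ controllers, changing $\phi$ by
exactly $q$. So within $R$ steps a vertex reaches $O(R^2)$ values of $\phi$, and hence
$O(R^2)$ vertices of $\Lambda_\ell$.

Order the vertices as $\Lambda_1,\dots,\Lambda_\lambda$, followed by the rest. We have
shown that every vertex weakly reaches boundedly many locks. A path that weakly reaches
any other vertex avoids all locks, and so lies in a graph of bounded degree.
\end{proof}

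\begin{theorem}\label{thm:isr-lb}
Let $\lambda\ge0$ if $r=1$, and $\lambda\geq1$ otherwise. There is a class of bounded
expansion on which $r$-ISR has no compression into $O(k^{\lambda+1-\eps})$ bits for any
$\eps>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Its hub number $d_r$ is at
most $2\lambda$ if $r=1$, and at most $2\lambda+1$ otherwise.
\end{theorem}
\begin{proof}
For $r=1$ take $\C_\lambda$ and use Lemmas~\ref{lem:comp}, \ref{lem:relay}
and~\ref{lem:sparse}.

For $r\ge2$ replace every edge by a path of length $r$. Add a vertex $h$, joined to
every subdivision vertex by a path of length $\lfloor r/2\rfloor$. Attach to $h$ a path
of length $\lceil r/2\rceil$, and add its far end $g$ to the start and target sets.
Two original vertices are now within distance $r$ exactly if they were adjacent. All
new vertices are within distance $r$ of each other, and $g$ is at distance more than
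$r$ from the original vertices. So walks translate in both directions, by adding $g$
or by dropping the new vertices. Bounded expansion is preserved.

In an $r$-biclique with very many petals, every hub other than $h$ is a lock. All but
boundedly many petals avoid $h$ and reach each such lock $x$ only along subdivided
edges between $x$ and vertices that $x$ governs. In this way an original vertex
reaches at most $2\lambda$ locks within $r$ steps, and any other vertex at most one.
So there are at most $2\lambda+1$ hubs.
\end{proof}

\section{Distance-$r$ dominating set reconfiguration}

\subsection{Kernels}

Fix an instance $(G,k,D_s,D_t)$. For $Z\subseteq V(G)$, a \emph{$Z$-walk} is a walk from
$D_s$ to $D_t$ whose sets are only required to dominate $Z$.

\topic{Cores}
The domination cores of~\cite{S} control all small sets that dominate $Z$. We need to
control only those on shortest walks. Call $Z$ a \emph{core} if all sets of every
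shortest $Z$-walk dominate $G$. Then shortest $Z$-walks and shortest $V(G)$-walks have
the same length, or neither exists.

Call $z\in Z$ \emph{redundant} if all sets of every shortest $(Z-z)$-walk dominate $z$.
In that case every shortest $(Z-z)$-walk is a shortest $Z$-walk. So removing a redundant
vertex from a core leaves a core.

\begin{lemma}\label{lem:core}
Let $e=\binom{r+d}{d}$ with $d=d_r(\C)$. There is $c$ such that we can compute a
redundant vertex whenever $|Z|\ge ck^e$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:spread} to $Z$ with $\rho=r$ and $M=k+3$. Taking $x\in L$ there
shows that $|L|\ge k+3$. Let $z\in L$, and let $D$ dominate $Z-z$ with $|D|\le k+1$. At
most $(k+1)|L|/(k+3)\le|L|-2$ vertices of $L$ are within distance $r$ of $D\setminus S$
in $G-S$. So some vertex of $L-z$ is $S$-close to a vertex of $D$, and then so is $z$.
\end{proof}

\begin{lemma}\label{lem:core-aw}
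If $\C$ is uniformly almost wide, there is $c$ such that we can compute a redundant
vertex whenever $|Z|\ge ck^{1+\eps}$.
\end{lemma}
\begin{proof}
Let $s\ge1$ bound all hub numbers. Apply Lemma~\ref{lem:stable} to $A=Z$ with
$X=D_s\cup D_t$ and $m=5s+2$. Let $U=\bigcup_{w\in L}B_{i+1}(w)$ and $z\in L$. We record
three facts.
\begin{enumerate}
\item[(1)] If $x\in U$ dominates $u\in Z$, then $u$ is $S$-close to $x$ or has its
profile in $\Pi$. Indeed, if they are not $S$-close, then $u$ lies in some $B_{i+2}(w)$.
\item[(2)] If $D$ dominates $Z-z$ and $|D\cap U|\le5s$, then every vertex with profile
in $\Pi$ is $S$-close to a vertex of $D$. In particular $D$ dominates $z$. Indeed, $D$
misses $B_{i+1}(w)$ for some $w\in L-z$. So every vertex of $Z\cap B_i(w)$ is $S$-close to
a vertex of $D$, and these vertices realize all of $\Pi$.
\item[(3)] If $D$ dominates $Z-z$, then so does $D^*=(D\setminus U)\cup S$. Indeed, by (2)
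applied to $D_s$, the set $S$ dominates every vertex with profile in $\Pi$. Now use (1).
\end{enumerate}

Let $D_0,\dots,D_\ell$ be a shortest $(Z-z)$-walk, and suppose that $D_j$ does not
dominate $z$. By (2), $|D_j\cap U|\ge5s+1$. Since $D_s$ and $D_t$ avoid $U$, there are a
last $a<j$ and a first $b>j$ with $|D_a\cap U|=|D_b\cap U|=2s$. At least $6s+2$ of the
steps between $a$ and $b$ add or remove a vertex of $U$.

For each $y\in S$ mark a vertex of $D_a$ nearest to $y$. By (1) and (2), the marked
vertices together with $D_a\setminus U$ dominate $Z-z$. Starting from $D_a$, remove $s$
unmarked vertices of $U$, add the missing vertices of $S$, and remove the other $s$
vertices of $U$. This leads to $D_a^*$ in at most $3s$ steps. All sets on the way dominate
$Z-z$ and have size at most $|D_a|$. In the same way we connect $D_b$ with $D_b^*$.

The sets $D_a^*,\dots,D_b^*$ dominate $Z-z$ by (3). They have size at most $k+1$, since
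each of $D_a,\dots,D_b$ has at least $2s$ vertices in $U$. Consecutive ones differ in at
most one vertex, and coincide when the original step concerned $U$. So we save at least
$6s+2$ steps and spend at most $6s$. This contradicts the choice of the walk.
\end{proof}

\begin{theorem}\label{thm:dsr}
Let $\C$ be nowhere dense and $d=d_r(\C)$. Then $r$-DSR on $\C$ has a kernel with
$O(k^{e+\eps})$ vertices, where we may take
\begin{enumerate}
\item[(a)] $e=1$ if $\C$ is uniformly almost wide, and
\item[(b)] $e=\binom{r+d}{d}$ in general.
\end{enumerate}
If $\C$ has bounded expansion, this holds with $\eps=0$. The output graph is an induced
subgraph of the input, with pendant paths attached if $r\ge2$. The length of a shortest
reconfiguration sequence is preserved.
\end{theorem}
\begin{proof}
Start from the core $V(G)$ and remove redundant vertices, until we have a core $Z$ of size
$O(k^{e+\eps})$. As in~\cite{S}, let $T$ consist of $D_s\cup D_t$ and one vertex $u$ for
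each distinct set $N_r(u)\cap Z$. Take $W\supseteq T\cup Z$ from
Lemma~\ref{lem:tools}(c) with $R=r$. By Lemma~\ref{lem:tools}, $|W|=O(k^{e+\eps})$.

Every $Z$-walk in $G[W]$ is a $Z$-walk in $G$. Conversely, map each vertex to a vertex of
$T$ that dominates the same part of $Z$, fixing $D_s\cup D_t$. After deleting repetitions,
this turns a $Z$-walk in $G$ into a $Z$-walk in $G[W]$ that is no longer. So shortest
$Z$-walks in the two graphs have the same length.

If $r=1$, output $G[W]$. A shortest $Z$-walk in $G[W]$ is also shortest in $G$. Its sets
therefore dominate $G$, and hence $G[W]$.

If $r\ge2$, attach a path of length $2r$ at each $u\in W\setminus Z$, and add its midpoint
$g_u$ to $D_s$ and $D_t$. Adding all $g_u$ to a $Z$-walk in $G[W]$ gives a walk of the new
instance. Conversely, a dominating set of the new graph contains one of the last $r+1$
vertices of each attached path, and these vertices dominate nothing in $Z$. Drop them, and
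replace every other vertex on the path at $u$ by $u$. This turns a walk of the new instance
into a $Z$-walk in $G[W]$ that is no longer.
\end{proof}

\subsection{Lower bounds}

We first build relays for hitting sets and then turn them into graphs.

\topic{Clause systems}
A \emph{clause system} has a set of \emph{elements} and a list of \emph{clauses}. Each
clause has an \emph{$A$-copy} and a \emph{$B$-copy}, which are sets of elements. They are
equal unless we say otherwise. A set is feasible if it meets all copies. We are given
feasible start and target sets of equal size, and we move by jumps. The system is
\emph{rigid} if, for every set $D$ reachable from the start and every $u\in D$, some clause
has both copies meeting $D$ exactly in $u$. In particular, every such $D$ is a minimal
feasible set.

A base instance gives an equivalent rigid system. Take each clique of the partition as a
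clause. For each edge $uv$ between distinct cliques $K\ni u$ and $K'\ni v$, add the clause
$(K-u)\cup(K'-v)$.

Given $q$ rigid systems with $\kappa$ tokens each, define the stages $H_1,\dots,H_N$ as in
Section~\ref{sec:isr-lb}. The clauses of $H_{2i}$ are now the matched pairs. The controller
has the same switches, and two lock pairs $x\bar x$ for each stage $j$, with locks $x_j^A$ and
$x_j^B$. Each controller pair is a clause. We add the clauses $\{y_j^1,y_{j+1}^0\}$, which
force the switches into a state. For both locks $x$ of stage $j$ we add the clause
$\{\bar x,y_{j-1}^0,y_j^1\}$, omitting elements that do not exist. It forces $x$ to be open in
state $j$.

Finally, add $x_j^A$ to the $A$-copy and $x_j^B$ to the $B$-copy of every clause of $H_j$. The
start set consists of $\sigma_1$ and state $1$, with only the locks of stage $1$ open. The target
set consists of $\tau_N$ and state $N$, with only the locks of stage $N$ open.

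\begin{lemma}\label{lem:relay2}
This relay is rigid. It is positive if and only if all $q$ systems are positive.
\end{lemma}
\begin{proof}
If all systems are positive, move from $\sigma_j$ to $\tau_j$ in state $j$ with all other stages
closed. If $j<N$, open the locks of stage $j+1$, flip the $j$th switch, and close the locks of
stage $j$.

For the rest we prove the same claim as in Lemma~\ref{lem:relay}. Consider a set with one token
per controller pair, state $j\le j^*$, and remaining tokens on a set $D$ reachable from
$\sigma_j$ in $H_j$. A controller token is alone in its pair, so it can only jump to its partner.
Both locks of stage $j$ are open. So by the rigidity of $H_j$, each $u\in D$ is the only token in
both copies of some clause of $H_j$. It can only jump to an element of both copies, which is an
element of $H_j$, and this is a valid jump in $H_j$.

Suppose that a flip changes the state to $j'=j\pm1$. Then the locks of stage $j'$ are open, so
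$D\cap V(H_{j'})$ is feasible for $H_{j'}$. It is contained in $V(H_j)\cap V(H_{j'})$, which is
$\sigma_{j'}$ if $j'=j+1$, and is $\tau_{j'}$ with $j'<j^*$ if $j'=j-1$. In both cases this set is
reachable in $H_{j'}$ and hence minimal. So $D$ equals it, and we conclude as in
Lemma~\ref{lem:relay}.
\end{proof}

Nest these relays to depth $\lambda$ as before. The \emph{ancestors} of an $A$-lock are the $A$-locks
of the stages of outer relays that contain it, one for each smaller level. The same goes for $B$.
Every copy of a clause consists of a \emph{body}, which is the set it had when it was created, and a
\emph{chain}, which is empty or consists of a lock and all its ancestors. Bodies have bounded size,
and each element lies in boundedly many bodies.

Let $P$ be the graph on the elements and the copies in which each copy is adjacent to its elements
and each lock is adjacent to its ancestors. These graphs form a class of bounded expansion. Indeed,
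give each copy the level and the $\phi$-values of one element of its body, and treat the lock pairs of
stage $j$ like those of an interval starting at $j$. Say that a copy is governed by its chain and a
lock by its ancestors. Then the proof of Lemma~\ref{lem:sparse} applies unchanged.

\topic{Hiding locks behind each other}
Joining each copy to all locks of its chain would create $\lambda$ hubs. For $r\ge2$ we need far
fewer, by reversing the proof of Lemma~\ref{lem:spread}. The construction is modeled on the graphs of
bounded treewidth with large weak coloring numbers from~\cite{GKRSS}.

Fix $d\ge1$ and let $\lambda=\binom{r+d}{d}-1$. List the vectors of $r$ nonnegative integers with sum at
most $d$ in lexicographic order as $\mu_0,\dots,\mu_\lambda$. The step from $\mu_{\ell-1}$ to $\mu_\ell$
increases one coordinate $\eta_\ell$ by one. If $\eta_\ell<r$, it also resets coordinate $\eta_\ell+1$ to
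zero, and all later coordinates were zero already.

Call a level $\ell'\le\ell$ \emph{visible at $\ell$} if $\eta_{\ell''}\ge\eta_{\ell'}$ for all
$\ell'<\ell''\le\ell$. The $i$th coordinate of $\mu_\ell$ counts the levels $\ell'$ visible at $\ell$ with
$\eta_{\ell'}=i$. So at most $d$ levels are visible at $\ell$. Every level $\ell'$ that is visible at
$\ell-1$ but not at $\ell$ has $\eta_{\ell'}=\eta_\ell+1$.

We build a graph $\Gamma$ in which vertices have \emph{heights} and edges join consecutive heights.
Elements have height $r$ and copies have height $0$. All paths below are new and strictly descending.
\begin{itemize}
\item Join each copy to each element of its body by a path of length $r$, called a \emph{link}.
\item From each lock $x$ of level $\ell$, let a path descend to a vertex $h(x)$ of height $\eta_\ell$. If
$\eta_\ell=r$, then $h(x)=x$. Join $h(x)$ by an edge to $h(x')$ for every ancestor $x'$ whose level is
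visible at $\ell-1$ but not at $\ell$.
\item If the chain of a copy has $\ell$ locks, join the copy by a path to $h(x')$ for every lock $x'$ of the
chain whose level is visible at $\ell$.
\item Add a vertex $a$ of height $r+1$ adjacent to all elements, and attach two ascending paths of length
$r$ to $a$.
\end{itemize}
Let $\Gamma_0$ be the subgraph formed by the second and third items. Add $a$ to the start and target sets.

\begin{theorem}\label{thm:dsr-lb}
Let $d\ge1$ and $e=\binom{r+d}{d}$. There is a class of bounded expansion on which $r$-DSR has no
compression into $O(k^{e-\eps})$ bits for any $\eps>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
Its hub number $d_r$ is at most $d$ if $r=1$, and at most $2d+1$ otherwise.
\end{theorem}
\begin{proof}
Take the class of all graphs $\Gamma$. An element dominates a copy exactly if a descending path joins them.
This happens exactly if the element belongs to the copy. Indeed, from $h(x)$ one can descend only to
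copies whose chain contains $x$. Conversely, a lock $x'$ of a chain is either visible at its end, or $h(x')$
is joined to $h(x)$ for a deeper lock $x$ of the chain, and we continue from $x$. The vertex $a$ dominates
everything except the copies. So for a set $D$ of elements, $D+a$ is dominating if and only if $D$ is feasible.

Let $D$ be reachable in the clause system, and consider a jump from $D+a$ in $\Gamma$. The token on $a$ cannot
move. It is the only token that dominates the ends of the two attached paths, and no other vertex dominates
both. By rigidity, each $u\in D$ is the only token that dominates the two copies of some clause. Every path from an
$A$-copy to a $B$-copy passes through height $r$. So a vertex within distance $r$ of both is an element.
Hence jumps in $\Gamma$ correspond exactly to jumps in the clause system. Since $\lambda+1=e$,
Lemmas~\ref{lem:comp} and~\ref{lem:relay2} give the lower bound.

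Without $a$ and its two paths, $\Gamma$ is a subdivision of a subgraph of the graph obtained from $P$ by
replacing each vertex by two adjacent twins. So the class has bounded expansion.

It remains to bound the hub number. If $r=1$, then $\lambda=d$. Say that a copy is governed by its at most $d$
locks, and that every neighbor of $a$ is governed by $a$. The other edges form a graph of bounded degree, so
$d_1\le d$ as in Lemma~\ref{lem:sparse}.

Let $r\ge2$. The graph $\Gamma_0$ has treewidth at most $d$. To see this, give a lock $x$ of level $\ell$ the bag
consisting of $h(x)$ and the vertices $h(x')$ of its ancestors visible at $\ell-1$. Arrange these bags along the
ancestor forest, and add a leaf bag for each copy. What remains are subdivided edges and pendant paths.

Suppose that an $r$-biclique with very many petals has $2d+1$ hubs other than $a$. These hubs have large degree,
so none is an inner vertex of a link. Each is an end of boundedly many links. Discard the boundedly many petals
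that contain $a$ or are adjacent to one of these hubs by an edge of a link. In each remaining petal take paths of
length at most $r$ from the center to these hubs. None of the paths contains a whole link. So either they all lie in
$\Gamma_0$, or the center is an inner vertex of a link, and each path runs to one of its two ends and then stays in
$\Gamma_0$. Thus the petal contains at most two connected subgraphs of $\Gamma_0$ that together are adjacent in
$\Gamma_0$ to all $2d+1$ hubs. One of them is adjacent to $d+1$ hubs. For many petals these are the same $d+1$ hubs.
This gives a $K_{d+1,d+1}$ minor in $\Gamma_0$, contradicting its treewidth.
\end{proof}

\section{Conclusion}

On nowhere dense classes, reconfiguring distance-$r$ independent and dominating sets is harder to
compress than finding them. The almost linear kernels of the decision problems carry over when the hub
numbers $d_R(\C)$ are bounded independently of $R$. They do not carry over to all classes of bounded
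expansion, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

We have determined the worst-case degree exactly only for $r=1$. For $r$-DSR with $r\ge2$, and for
$2$-ISR, our bounds differ by a factor that depends only on $r$. For $r$-ISR with $r\ge3$ the degree lies
between $\Omega(d)$ and $O_r(d^{\lceil r/2\rceil})$, and we do not know its order of growth. Our kernels for
$r$-ISR need not preserve the length of a shortest sequence, so the question of~\cite{S} about such kernels
is not settled here.

\end{document}
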